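\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Ecat}{{\sf E}}
\newcommand{\Dcat}{{\sf D}}
\newcommand{\Erc}{\Ecat^b_{\RR\text{-c}}}
\newcommand{\IC}{\mathrm{I}\CC}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Lhat}{\widehat{\Lambda}}
\newcommand{\ptens}{\overset{+}{\otimes}}
\newcommand{\lrarr}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\MS}{SS}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\pf}{\noindent{\bf Proof}\hspace{.1in}}
\newcommand{\qed}{\mbox{\rule{1.2mm}{3mm}}}

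\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Microlocal test for enhanced ind-sheaves and holonomic $D$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Riemann-Hilbert correspondence of D'Agnolo and Kashiwara identifies holonomic complexes of $D$-modules with certain real constructible enhanced ind-sheaves. By Mochizuki's curve test, an enhanced ind-sheaf is of this kind as soon as its inverse images on holomorphic discs are.

We replace this test by a condition on microsupports. A real constructible enhanced ind-sheaf comes from a holonomic complex if and only if it is locally represented by a sheaf whose microsupport has finite area for the holomorphic symplectic form. It is even enough that, on each disc, the area grows more slowly than every power. In particular, a complex Lagrangian microsupport is sufficient. We show that it is not necessary in dimension three or more.
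\end{abstract}

\section{Introduction}

\subsection{Main result}

Let $X$ be a complex manifold. The enhanced solution functor $\Sol^{\Ecat}$ of D'Agnolo and Kashiwara \cite{DK1} embeds $\Dcat^b_{\rm hol}(\cD_X)^{\rm op}$ fully faithfully into the category $\Erc(\IC_X)$ of $\RR$-constructible enhanced ind-sheaves. We call an object \emph{holonomic} if it belongs to the essential image, which is also that of the enhanced de Rham functor. Let $\Delta\subset\CC$ be the unit disc.

\begin{thm}[Mochizuki \cite{M1}]\label{thm;curve}
An object $K\in\Erc(\IC_X)$ is holonomic if and only if $\Ecat\varphi^{-1}K$ is holonomic for every holomorphic map $\varphi:\Delta\lrarr X$.
\end{thm}

This theorem carries the problem to the disc, where one must still produce a $\cD$-module or a Stokes structure. The later descriptions by Ito \cite{Ito} and Kuwagaki \cite{Kuw} are also formulated through normal forms with exponential factors. For ordinary sheaves there is a test of a different nature. By a theorem of Kashiwara and Schapira \cite[Theorem 8.5.5]{KS}, an $\RR$-constructible sheaf is $\CC$-constructible exactly when its microsupport is a complex Lagrangian. Our aim is an irregular counterpart of this theorem.

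Locally, any $K\in\Erc(\IC_X)$ has the form $\CC^{\Ecat}_X\ptens F$, where $F$ is an $\RR$-constructible complex on $X\times\RR_\infty$ with $\CC_{t\geq0}\ptens F\simeq F$. We call such an $F$ a \emph{model} of $K$, and we put
\[
\Lambda(F):=\bigl\{(x,\xi)\in T^*X\,\big|\,
(x,t;\,dt-\Re(\xi\,dx))\in\MS(F)\text{ for some }t\in\RR\bigr\}.
\]
Let $\omega=\sum d\xi_j\wedge dx_j$ be the holomorphic symplectic form. The set $\Lambda(F)$ is always Lagrangian for $\Re\omega$, so $\omega$ measures how far it is from being complex. We say that $\Lambda(F)$ has \emph{finite area} if the integral of $|\omega|$ is bounded on every subanalytic family of real surfaces in $\Lambda(F)$, locally over $X$ (Definition \ref{df;area}). If $X$ is a curve, this just means that $|\omega|$ is integrable on $\Lambda(F)$ over compact subsets of $X$.

\begin{thm}\label{thm;main}
For $K\in\Erc(\IC_X)$, the following conditions are equivalent.
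\begin{itemize}
\item[\rm(a)] $K$ is holonomic.
\item[\rm(b)] On a neighbourhood of each compact subset of $X$, $K$ has a model $F$ such that $\Lambda(F)$ has finite area.
\item[\rm(c)] On a neighbourhood of each point of $X$, $K$ has such a model.
\item[\rm(d)] For each holomorphic map $\varphi:\Delta\lrarr X$, the object $\Ecat\varphi^{-1}K$ has a model $F$ near $0$ such that, for some $\epsilon>0$ and every $\eta>0$,
\begin{equation}\label{eq;slow}
\int_{\Lambda(F)\cap\{\rho<|z|<\epsilon\}}|\omega|=O(\rho^{-\eta})
\qquad(\rho\to0).
\end{equation}
\end{itemize}
\end{thm}

The implication (d)$\Rightarrow$(a) sharpens Theorem \ref{thm;curve}: on each disc, a growth estimate takes the place of holonomicity. Conditions (b) and (c) dispense with the discs altogether. None of (b)--(d) refers to exponential factors, Stokes filtrations or complex stratifications, and no purity or perversity is assumed. Our proof uses Theorem \ref{thm;curve} for the reduction to dimension one.

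\begin{rem}
The estimate {\rm(\ref{eq;slow})} cannot be relaxed to a fixed power. For rational $\eta>0$, the sheaf $\CC_{\{z\neq0,\ t\geq|z|^{-\eta}\}}$ has area $O(\rho^{-\eta})$, and it is a model of a non-holonomic object.
\hfill\qed
\end{rem}

\subsection{Complex Lagrangian models}

If $F=\CC_{t\geq0}\otimes\pi^{-1}G$ for a sheaf $G$ on $X$, then $\Lambda(F)$ is conic. By scaling, its area is finite only when it is zero, that is, when $\MS(G)$ is a complex Lagrangian. One may therefore hope that ``finite'' can be replaced by ``zero'' in Theorem \ref{thm;main}. This is false.

\begin{thm}\label{thm;strict}
Call a model $F$ complex Lagrangian if $\omega$ vanishes on the smooth part of $\Lambda(F)$.
\begin{itemize}
\item[\rm(1)] An object which locally has complex Lagrangian models is holonomic.
\item[\rm(2)] If $\dim X=1$, every holonomic object locally has complex Lagrangian models.
\item[\rm(3)] For each $n\geq3$, there is a holonomic object on $\CC^n$ which has no complex Lagrangian model on any neighbourhood of $0$.
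\end{itemize}
\end{thm}

We have not decided whether the converse of (1) holds on surfaces. Theorem \ref{thm;main} has no restriction on the dimension.

\subsection{From area to Stokes structures}

The main step is the case of a disc. An area computation shows that (\ref{eq;slow}) confines $\Lambda(F)$ to tubes of radius $C/|z|$ around the graphs of $df$, for finitely many Puiseux polynomials $f$. Inside the tubes, $F$ can be complicated. By microlocal Morse theory along a pencil of curves in $X\times\RR$, we prove that on each small sector $K$ is represented by a complex of exponential objects. If the differentials did not vanish, they would define a strictly concave function on the circle of directions, which is impossible. So $K$ splits on sectors. In higher dimension, finite area is preserved by inverse images, and Theorem \ref{thm;curve} applies.

For the converse, we resolve turning points. The exponential factors are then defined only modulo holomorphic functions, so the obvious local models need not agree. We patch them by a maximum construction, at a cost of finite area. Theorem \ref{thm;strict}\,(3) says that this cost is unavoidable.

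\begin{rem}
The set $\Lambda(F)$ is Tamarkin's reduced microsupport {\rm\cite{Tam,GS}}, apart from a sign and a closure. It was applied to the stationary phase formula in {\rm\cite{DK2}}. Stokes filtrations were interpreted as sheaves with Legendrian microsupport in {\rm\cite{STWZ}}. Related Lagrangian cycles appear in {\rm\cite{KT}}, and a conjectural relation with Fukaya categories is proposed in {\rm\cite{Kuw}}. In these works, the exponential factors are given from the start. The patching in {\rm\S\ref{sec;construction}} imitates the familiar patching of plurisubharmonic functions by maxima.
\hfill\qed
\end{rem}

\part{Preliminaries}

\section{Enhanced sheaves}

We fix notation and state the known results which we use. Subanalytic geometry is in \S\ref{sub;sa}, enhanced sheaves are in \S\ref{sub;models}, and holonomic objects are in \S\ref{sub;hol}.

\subsection{Subanalytic geometry}\label{sub;sa}

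Working over relatively compact coordinate balls, we call a set or a map \emph{definable} if it is subanalytic in a product of real projective lines. We use analytic cell decomposition, definable choice, curve selection and uniform finiteness as in \cite{DM}. We also use the following two facts.
\begin{description}
\item[(S1)] For a definable family of maps $(u,v)$ from subsets of $\RR^2$ to $\RR^2$, there is a constant $N$ such that $\int_B|du\wedge dv|$ is at most $N$ times the measure of $(u,v)(B)$. This holds for every member of the family and every definable subset $B$ of its domain. It follows from the area formula and uniform finiteness.
\item[(S2)] A definable function $u(p,\epsilon)$ of $p\in\Sigma\subset\RR^k$ and $0<\epsilon<1$ has a convergent expansion $\sum_{j\geq-N}u_j(p)\epsilon^{j/e}$, with analytic coefficients, near $(p,0)$ for all $p$ outside a definable set of dimension $<k$ \cite{Paw}. In particular, definable arcs are given by convergent Puiseux series.
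\end{description}

\subsection{Models}\label{sub;models}

Let $M$ be a real analytic manifold, or a relatively compact subanalytic open subset of one. In the second case we regard it as a bordered space $(M,\overline M)$. Let $\pi:M\times\RR\lrarr M$ be the projection. An \emph{enhanced sheaf} on $M$ will mean an object $F\in\Dcat^b_{\RR\text{-c}}(\CC_{M\times\RR_\infty})$ with $\CC_{t\geq0}\ptens F\simeq F$. We write $[F]:=\CC^{\Ecat}_M\ptens F$, and $T_a$ for the translation by $a$ in the variable $t$. For the following, see \cite[\S4]{DK1}, \cite{DK2} and \cite{GS}.
\begin{description}
\item[(E1)] The restriction of $F$ to $\{x\}\times\RR$ is a finite sum of shifts of sheaves $\CC_{[a,b[}$ with $-\infty<a<b\leq\infty$. We call these intervals the \emph{bars} of $F$ at $x$. The coefficient $\tau$ of $dt$ is non-negative on $\MS(F)$.
\item[(E2)] Over a relatively compact subanalytic open set, $\Hom([F],[G])=\varinjlim_{a\to\infty}\Hom(F,T_aG)$. There, $[F]=0$ if and only if the lengths of the bars of $F$ are bounded. The functor $F\mapsto[F]$ commutes with inverse images and proper direct images.
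\end{description}
For a continuous subanalytic function $h$ on $M$, let $F|_h$ be the inverse image of $F$ by $x\mapsto(x,h(x))$.

\begin{lem}\label{lem;hom}
For a finite dimensional graded vector space $V$, restriction to the graph of $h$ gives
$\RHom(F,V\otimes\CC_{t\geq h})\simeq\RHom(F|_h,V_M)$.
\end{lem}
\pf Let $q:\{t\geq h\}\lrarr M$ be the projection. By (E1), $Rq_!$ of the restriction of $F$ vanishes. Since $q^!V_M=V\otimes\CC_{t>h}[1]$, we get $\RHom(F,V\otimes\CC_{t>h})=0$.
\hfill\qed

\medskip
In particular, over a connected set, a morphism $[\CC_{t\geq h}]\lrarr[\CC_{t\geq h'}]$ is a scalar. It can be non-zero only if $h-h'$ is bounded above.

On a complex manifold $X$, let $\Lhat(F)$ be the set of $(x,t,\xi)$ such that $dt-\Re(\xi\,dx)$ belongs to $\MS(F)$ at $(x,t)$. Its projection to $T^*X$ is $\Lambda(F)$. For example, $\Lambda(\CC_{t\geq\Re f})$ is the graph of $df$ when $f$ is holomorphic. By \cite[\S8.3--8.4]{KS}, the set $\Lhat(F)$ is definable over each relatively compact coordinate ball and has pure dimension $\dim_{\RR}X$. Moreover,
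\begin{equation}\label{eq;leg}
dt=\Re(\xi\,dx)\quad\text{on every definable submanifold of }\Lhat(F).
\end{equation}

\subsection{Holonomic objects}\label{sub;hol}

By a \emph{Puiseux polynomial} on a sector at $0\in\CC$, we mean a finite sum $\sum c_\nu z^{-\nu}$ with $\nu\in\QQ_{>0}$. The zero sum is allowed.
\begin{description}
\item[(H1)] Holonomic objects form a triangulated subcategory, stable under inverse images and proper direct images \cite{DK1}. Holonomicity is a local property (\cite[\S12]{M1}, \cite{Ito}). For a hypersurface $D$ in $Y$, one has $\Sol^{\Ecat}(\mathcal M(*D))\simeq\pi^{-1}\CC_{Y\setminus D}\otimes\Sol^{\Ecat}(\mathcal M)$.
\item[(H2)] Let $K\in\Erc(\IC_\Delta)$ satisfy $\pi^{-1}\CC_{\Delta\setminus\{0\}}\otimes K\simeq K$. Suppose that every direction at $0$ has a sector on which $K$ is a finite sum of objects $[\CC_{t\geq\Re f}]$, with $f$ Puiseux polynomials. Then $K$ is holonomic near $0$ (\cite[\S9.2]{M1}; see also \cite{DK2}).
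\item[(H3)] Over a neighbourhood of any compact set, a meromorphic flat connection becomes good after a proper modification which is an isomorphism outside the poles. This global form of the theorem of Kedlaya and Mochizuki is in \cite{Ked}.
\item[(H4)] Let $\cV$ be a good meromorphic flat bundle on $(Y,D)$. Let $L$ be the local system on $Y\setminus D$ underlying $\Sol^{\Ecat}(\cV)$, and let $\varpi:\widetilde Y\lrarr Y$ be the oriented real blowing up along $D$. Take coordinates at $y\in Y$ with $D=\{z_1\cdots z_l=0\}$. There is a finite Galois invariant set $\cI_y$ of meromorphic functions of $z_1^{1/e},\dots,z_l^{1/e},z_{l+1},\dots,z_n$ with the following properties (\cite{M2,Sab}, \cite{IT,Ito}).
\begin{itemize}
\item Its non-zero elements, and the differences of its distinct elements, have the form $z^{-m}u$, with $m\in\QQ^l_{\geq0}\setminus\{0\}$ and $u$ a unit.
\item Near each $q\in\varpi^{-1}(y)$, there is a \emph{splitting} $L=\bigoplus_{a\in\cI_y}L_a$ such that the identity of $L$ extends to $\Sol^{\Ecat}(\cV)\simeq\bigoplus_aL_a\otimes[\CC_{t\geq\Re a}]$.
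\item For $y'$ near $y$, the sets $\cI_y$ and $\cI_{y'}$ agree modulo holomorphic functions of the ramified coordinates at $y'$.
\end{itemize}
\end{description}

\section{Symplectic area}

We define the area condition and show that it is preserved by the operations we need.

\subsection{Statements}

\begin{df}\label{df;area}
A family of surfaces in $\Lambda(F)$ is a definable map $c:\Sigma\lrarr\Lambda(F)$, where $\Sigma\subset\RR^k\times\RR^2$ for some $k$, whose image lies over a relatively compact coordinate ball. For $s\in\RR^k$, let $c_s$ be its restriction to the slice $\Sigma_s\subset\RR^2$. We say that $\Lambda(F)$, or $F$, has finite area if
\[
\sup_s\int_{\Sigma_s}|c_s^*\omega|<\infty
\]
for every family of surfaces in $\Lambda(F)$.
\hfill\qed
\end{df}

Each $c_s$ is analytic almost everywhere, so the integrals make sense. By subdividing $\Sigma$, we see that the condition is local on $X$. In the same way, it passes to finite unions and to subsets. Hence it is stable under shifts, translations $T_a$, cones and direct summands.

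All the integrals vanish if and only if $\omega$ vanishes on the smooth part of $\Lambda(F)$, as one sees from a Whitney stratification. Thus complex Lagrangian models are those of zero area.

\begin{prop}\label{prop;functor}
Let $\varphi:Y\lrarr X$ be holomorphic.
\begin{itemize}
\item[\rm(1)] If $\varphi$ is proper and $F$ on $Y$ has finite area, then $R\varphi_*F$ has finite area.
\item[\rm(2)] If $F$ on $X$ has finite area, then $\varphi^{-1}F$ has finite area.
\end{itemize}
Both assertions also hold with ``zero'' in place of ``finite''.
\end{prop}

\subsection{Proof of Proposition \ref{prop;functor}}

(1) Let $c=(x,\xi)$ be a family in $\Lambda(R\varphi_*F)$. By \cite[Proposition 5.4.4]{KS} and definable choice, there is a definable map $y$ on $\Sigma$ such that $\varphi(y)=x$ and $c':=(y,{}^t\varphi'(y)\xi)$ takes values in $\Lambda(F)$. Its image lies over a compact set. The Liouville forms satisfy ${}^t\varphi'(y)\xi\cdot dy=\xi\cdot dx$. Hence $c_s^*\omega=c_s'^*\omega$ almost everywhere.

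(2) Let $c=(y,\xi')$ be a family in $\Lambda(\varphi^{-1}F)$. We work in coordinates. Apply the estimate for arbitrary inverse images \cite[Proposition 6.2.4, Corollary 6.4.4]{KS} to $\varphi\times{\rm id}_{\RR}$, and divide by the coefficient of $dt$. By definable choice, we obtain maps $y_\epsilon,x_\epsilon,\xi_\epsilon$ on $\Sigma$, definable jointly in $0<\epsilon<1$, such that $c_\epsilon:=(x_\epsilon,\xi_\epsilon)$ takes values in $\Lambda(F)$ and
\[
|y_\epsilon-y|+|\xi'_\epsilon-\xi'|+|v_\epsilon|(1+|\xi_\epsilon|)<\epsilon,
\qquad
\xi'_\epsilon:={}^t\varphi'(y_\epsilon)\xi_\epsilon,\quad
v_\epsilon:=\varphi(y_\epsilon)-x_\epsilon .
\]
Fix $s$, and let $d$ be the differential along $\Sigma_s$. From $\xi'_\epsilon\cdot dy_\epsilon=\xi_\epsilon\cdot d\varphi(y_\epsilon)$ we get
\[
d\xi'_\epsilon\wedge dy_\epsilon=c_{\epsilon,s}^*\omega+d\xi_\epsilon\wedge dv_\epsilon .
\]
Near almost every point of $\Sigma_s$, all these maps have expansions in $\epsilon$ as in (S2). The orders in $\epsilon$ of $\xi_\epsilon$ and $v_\epsilon$ have positive sum, and $d$ does not lower orders. So the last term tends to $0$, while the left hand side tends to $c_s^*\omega$. By Fatou's lemma,
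\[
\int_{\Sigma_s}|c_s^*\omega|\leq\liminf_{\epsilon\to0}\int_{\Sigma_s}|c_{\epsilon,s}^*\omega| .
\]
The maps $c_{\epsilon,s}$ form a family of surfaces in $\Lambda(F)$ with parameters $(\epsilon,s)$. The claim follows.
\hfill\qed

\part{The one dimensional case}

\section{Microsupports of slowly growing area}

\subsection{Statements}

This part is devoted to the following theorem.

\begin{thm}\label{thm;disc}
Let $F$ be an enhanced sheaf near $0\in\CC$ satisfying {\rm(\ref{eq;slow})}. Then $[F]$ is holonomic near $0$.
\end{thm}

Let $\Phi$ be a finite set of Puiseux polynomials on a sector $S$. We call an enhanced sheaf $F$ on $S$ \emph{tubular along $\Phi$} if there is $C>0$ with the following property. Every non-zero covector of $\MS(F)$ over $S$ is a positive multiple of $dt-\Re(\xi\,dz)$, where, for some $f\in\Phi$,
\begin{equation}\label{eq;tube}
|t-\Re f(z)|\leq C,\qquad |z|\,|\xi-f'(z)|\leq C .
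\end{equation}
The sets defined by the first inequality will be called \emph{slabs}. A tubular sheaf is locally constant outside the slabs. By (E1), it vanishes below all of them.

\begin{prop}\label{prop;tube}
If $F$ satisfies {\rm(\ref{eq;slow})}, then every direction at $0$ has a sector on which $F$ is tubular along some $\Phi$.
\end{prop}

\subsection{Proof of Proposition \ref{prop;tube}}\label{sub;tube}

Fix a closed sector around the given direction. Decompose the part of $\Lhat(F)$ over it into analytic cells, using $r=|z|$ as an additional first coordinate. For small $\epsilon$, each cell $Z$ over $0<r<\epsilon$ has non-empty connected fibres $Z_r$. We shall decrease $\epsilon$ freely.

Fix $Z$, and choose a definable section $r\mapsto(z(r),t(r),\xi(r))\in Z_r$. By (S2), $z(r)$ and $\xi(r)$ are convergent Puiseux series. Inverting the first, we can write $\xi(r)=g(z(r))$, where $g$ is a convergent Puiseux series in $z$ with finitely many negative powers. Choose a Puiseux polynomial $f$ with $g-f'=O(1/z)$, and put
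\[
\zeta:=z\,(\xi-f'(z)).
\]
Then $\zeta$ is bounded on the section, and $\omega=d\zeta\wedge d\log z$.

\begin{lem}
The function $\zeta$ is bounded on $Z$.
\end{lem}
\pf Otherwise $\sup_{Z_r}|\zeta|>r^{-2\alpha}$ for some rational $\alpha>0$ and all small $r$. Since $Z_r$ is connected, $|\zeta|$ takes on it every value $m$ between a fixed constant and $r^{-2\alpha}$. Choose definably a point of $Z_r$ with $|\zeta|=m$. This gives an injective map from a region of the $(r,m)$-plane to $\Lambda(F)$. For small $\rho$, the region contains
\[
R_\rho:=\{\rho^2<r<\rho,\ \ \rho^{-\alpha}<m<\rho^{-2\alpha}\}.
\]
Write $z=re^{i\vartheta}$ and $\zeta=me^{i\phi}$, with bounded definable functions $\vartheta$ and $\phi$ of $(r,m)$. Then
\[
\frac{|\omega|}{m}\geq|d\log m\wedge d\log r|-|d\log m\wedge d\vartheta|
-|d\phi\wedge d\log r|-|d\phi\wedge d\vartheta| .
\]
Put $\ell=\log(1/\rho)$. The first term has integral $\alpha\ell^2$ over $R_\rho$. By (S1), the other three have integrals $O(\ell)$. Hence the area of $\Lambda(F)$ over $\rho^2<|z|<\rho$ exceeds $\rho^{-\alpha}$ for small $\rho$. This contradicts (\ref{eq;slow}).
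\hfill\qed

\medskip
Along a definable arc in $Z$ with parameter $s\to0$, (\ref{eq;leg}) gives
\[
d(t-\Re f)=\Re(\zeta\,d\log z)=O(ds/s).
\]
A Puiseux series with such a derivative is bounded. By curve selection, $t-\Re f$ is bounded on $Z$. Taking one $f$ for each cell, we obtain (\ref{eq;tube}) for all covectors with $\tau>0$.

It remains to exclude non-zero covectors with $\tau=0$. Below all slabs, $\MS(F)\subset\{\tau=0\}$. So $F$ is constant in $t$ there \cite[Proposition 5.4.5]{KS}, and it vanishes by (E1). Over a compact subset of the sector, the $\xi$ in (\ref{eq;tube}) are bounded. Hence $\MS(F)\subset\{\tau=0\}$ in a neighbourhood of the set of non-zero covectors with $\tau=0$. By involutivity \cite[Proposition 6.5.2, Theorem 6.5.4]{KS}, if such a covector lies in $\MS(F)$, then so do all its translates in the direction of $t$. This is impossible, because $F$ vanishes below the slabs.
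\hfill\qed

\section{Tubular sheaves}

In \S\ref{sub;interval} we prove a vanishing lemma over an interval. In \S\ref{sub;sector} we use it to represent tubular sheaves by complexes of exponential objects. In \S\ref{sub;split} we show that these complexes split.

\subsection{Vanishing over an interval}\label{sub;interval}

Let $J=[x_-,x_+]$ have length at most $1$, and let $C>0$. Let $\psi_1,\dots,\psi_N$ be real analytic functions near $J$ such that
\[
\psi'_{k+1}-\psi'_k>10C\ \text{ on }J,
\qquad
|\psi_k(x_\pm)-\psi_l(x_\pm)|>10C\quad(k\neq l).
\]
Let $G$ be an $\RR$-constructible complex near $J\times\RR$. Suppose that every non-zero covector of $\MS(G)$ over $J$ is a positive multiple of $dt-\sigma\,dx$, where $|t-\psi_k(x)|\leq C$ and $|\sigma-\psi_k'(x)|\leq C$ for some $k$. Call $t\in\RR$ \emph{free} if $|t-\psi_k(x_+)|>C$ for all $k$.

\begin{lem}\label{lem;interval}
\begin{itemize}
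\item[\rm(1)] Suppose that $G_{(x_+,t)}=0$ for all free $t$. Then $G_{(x_0,t_0)}=0$ whenever $x_-\leq x_0<x_+$ and $|t_0-\psi_k(x_0)|>3C$ for all $k$.
\item[\rm(2)] Suppose that $G_{(x_+,t)}=0$ for all free $t<\psi_j(x_+)$. Then $R\Gamma_c(\,]x_-,x_+],\,G|_{\psi_j+4C})=0$.
\end{itemize}
\end{lem}
\pf Let $(x_0,t_0)$ be any point satisfying the inequalities in (1). Let $\sigma_\lambda$ $(\lambda\in\RR)$ be a strictly increasing, piecewise affine path of functions on $J$ which passes successively through
\[
\psi_1'-2C,\quad\psi_1'+2C,\quad\psi_2'-2C,\quad\dots,\quad\psi_N'+2C,
\]
and which is continued at both ends by adding constants. Consider the pencil of curves
\[
h_\lambda(x):=t_0+\int_{x_0}^x\sigma_\lambda\qquad(x_0\leq x\leq x_+).
\]
For each $\lambda$ and $k$, one of the following holds:
\begin{itemize}
\item $h'_\lambda-\psi_k'$ is a constant of absolute value at most $2C$, and then $|h_\lambda-\psi_k|>C$ everywhere;
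\item $h'_\lambda-\psi'_k>2C$ everywhere;
\item $h'_\lambda-\psi'_k<-2C$ everywhere.
\end{itemize}
Thus $h'_\lambda(x)\neq\sigma$ whenever $dt-\sigma\,dx$ belongs to $\MS(G)$ at $(x,h_\lambda(x))$. Put
\[
A_\lambda:=R\Gamma_c(\,]x_0,x_+[,\,G|_{h_\lambda}),\qquad
B_\lambda:=R\Gamma_c(\,]x_0,x_+],\,G|_{h_\lambda}).
\]
The cone of $A_\lambda\lrarr B_\lambda$ is the stalk of $G$ at $(x_+,h_\lambda(x_+))$.

On each affine piece of the path, pull $G$ back by $(x,\lambda)\mapsto(x,h_\lambda(x))$. The result is locally constant near $x=x_0$. For $x>x_0$, its non-zero microsupport consists of positive multiples of covectors
\[
(h'_\lambda-\sigma)\,dx+\partial_\lambda h_\lambda\,d\lambda,
\qquad h'_\lambda\neq\sigma,\quad\partial_\lambda h_\lambda>0 .
\]
Restricting to $\{x<x_+\}$ and extending by zero adds non-negative multiples of $dx$ at $x=x_+$. Doing the same with $\{x\leq x_+\}$ adds non-positive multiples. By \cite[Propositions 5.4.14 and 5.4.4]{KS}, we obtain the following for the isomorphism classes of $A_\lambda$ and $B_\lambda$.
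\begin{itemize}
\item Both are locally constant where $h_\lambda(x_+)$ is free.
\item On the interval of $\lambda$ where $|h_\lambda(x_+)-\psi_k(x_+)|\leq C$, the sign of $h'_\lambda-\psi'_k$ is constant. If it is positive, $A_\lambda$ is constant near this interval. If it is negative, $B_\lambda$ is.
\end{itemize}
For $\lambda\ll0$, the microsupport of $G|_{h_\lambda}$ consists of non-positive multiples of $dx$, so $B_\lambda=0$. Now increase $\lambda$. As long as the stalks at the free values met so far vanish, the two assertions above show that $A_\lambda=B_\lambda=0$ whenever $h_\lambda(x_+)$ is free.

In case (1), we obtain $A_\lambda=0$ for $\lambda\gg0$. For such $\lambda$, the microsupport of $G|_{h_\lambda}$ consists of non-negative multiples of $dx$, so $R\Gamma_c([x_0,x_+[,G|_{h_\lambda})=0$. Hence $G_{(x_0,t_0)}=0$.

In case (2), take $(x_0,t_0)=(x_-,\psi_j(x_-)+4C)$. Then $\psi_j+4C=h_{\lambda_0}$ for some $\lambda_0$. We have $B_\lambda=0$ until $h_\lambda(x_+)$ reaches $\psi_j(x_+)-C$. While $h_\lambda(x_+)$ crosses $[\psi_j(x_+)-C,\psi_j(x_+)+C]$, we have $\lambda<\lambda_0$ and so $h'_\lambda<\psi'_j$. Thus $B_\lambda$ remains zero. After that, $h_\lambda(x_+)$ is free up to $\lambda=\lambda_0$.
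\hfill\qed

\subsection{Complexes of exponential objects}\label{sub;sector}

Fix a direction $\theta$. Let $\cT_\theta$ be the inductive limit, over the sectors $S$ around $\theta$, of the triangulated categories of $\RR$-constructible enhanced ind-sheaves on $(S,\overline S)$. For a Puiseux polynomial $f$ near $\theta$, put $P_f:=\CC_{t\geq\Re f}$. Write $f\prec_\theta g$ if the leading term $cz^{-\nu}$ of $g-f$ satisfies $\Re(ce^{-i\nu\theta})>0$. In that case there is a restriction morphism $P_f\lrarr P_g$ over a small sector.

Let $\cP_\theta$ be the additive category generated by the $P_f$ and these morphisms. Thus $\Hom(P_f,P_g)$ is $\CC$ if $f\preceq_\theta g$, and is $0$ otherwise. Let $K^b(\cP_\theta)$ be its homotopy category of bounded complexes.

\begin{prop}\label{prop;generate}
The functor $K^b(\cP_\theta)\lrarr\cT_\theta$, $P^\bullet\mapsto[P^\bullet]$, is fully faithful. Its essential image contains $[F]$ whenever $F$ is tubular near $\theta$.
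\end{prop}
\pf We may assume $\theta=0$. Let $\Phi$ be a finite set of Puiseux polynomials. Choose $\kappa$ with $|\kappa|=1$ and $\Im\kappa>0$ such that $\Re(\kappa c)\neq0$ for the leading coefficients $c$ of all differences of distinct elements of $\Phi$. We use the coordinates
\[
z=se^{\kappa x},\qquad 0<s<\epsilon,\quad|x|<\delta\leq1/2 .
\]
These domains are cofinal with the sectors around $\theta$. Put $\psi_f:=\Re f(se^{\kappa x})$. If $f-g$ has leading term $cz^{-\nu}$, then as $s\to0$,
\begin{equation}\label{eq;lead}
\psi_f-\psi_g=s^{-\nu}\bigl(\Re(ce^{-\nu\kappa x})+o(1)\bigr),\qquad
\partial_x(\psi_f-\psi_g)=-\nu s^{-\nu}\bigl(\Re(\kappa ce^{-\nu\kappa x})+o(1)\bigr).
\end{equation}
For small $\delta$, the first leading coefficient is non-zero for $0<|x|\leq\delta$, and the second is non-zero for $|x|\leq\delta$.

By Lemma \ref{lem;hom}, $\RHom(P_f,T_aP_g)$ is the cohomology of the domain relative to the open subset $\{\psi_f>\psi_g+a\}$. Fix $a\geq0$ and $\delta$, and let $\epsilon$ be small. If $f\preceq_\theta g$, this subset is empty. Otherwise, by (\ref{eq;lead}), it meets each segment $s={\rm const}$ in a non-empty interval, so it is contractible. By (E2), the group $\Hom_{\cT_\theta}([P_f],[P_g][d])$ is therefore $\CC$ if $d=0$ and $f\preceq_\theta g$, and $0$ otherwise. Full faithfulness follows by induction on the lengths of complexes. In particular, the essential image is a triangulated subcategory.

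Let $F$ be tubular along $\Phi$ with constant $C$. After decreasing $\delta$, we may assume that this holds on a domain slightly wider than $|x|\leq\delta$. The restriction of $F$ to a segment $s={\rm const}$ is non-characteristic. For small $s$, it satisfies the hypotheses of \S\ref{sub;interval} on $J=[-\delta,\delta]$, by (\ref{eq;tube}) and (\ref{eq;lead}).

For fixed $x>0$ and small $s$, the slabs are disjoint, and they occur in an order which does not depend on $x$. Let $V_g(F)$ be the stalk of $F$ in the gap just above the slab of $g$. Up to isomorphism, it is independent of these choices. If all $V_g(F)$ vanish, then by Lemma \ref{lem;interval}\,(1), $F$ vanishes outside the union of the sets $|t-\psi_f|\leq3C$. Its bars then have bounded length, so $[F]=0$.

Otherwise, let $g$ be the lowest element with $V_g(F)\neq0$. Put $h:=\psi_g+4C$ and $H:=F|_h$. Let $p$ be the projection of $\{0<s<\epsilon,\ |x|<\delta\}$ to the $s$-axis. For small $\epsilon$, the complex $Rp_!H[1]$ is constant, with some stalk $V$. By adjunction, there is a morphism from $H$ to the constant complex $V$ which becomes an isomorphism after applying $Rp_!$.

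For small $s$, $H$ is locally constant on $\delta/2\leq x\leq\delta$. Hence Lemma \ref{lem;interval}\,(2) gives $R\Gamma_c(\,]-\delta,\delta/2],H)=0$ on each segment. In other words,
\[
R\Gamma_c(\,]\delta/2,\delta[,H)\simeq R\Gamma_c(\,]-\delta,\delta[,H).
\]
The same holds for the constant complex $V$. So $H\lrarr V$ is an isomorphism for $\delta/2<x<\delta$.

By Lemma \ref{lem;hom}, this morphism comes from a morphism $F\lrarr V\otimes\CC_{t\geq h}$, which is then an isomorphism on $V_g$. Complete it to a triangle
\[
F'\lrarr F\lrarr V\otimes\CC_{t\geq h}\lrarr F'[1].
\]
Then $F'$ is tubular along $\Phi$ with constant $4C$. Moreover, $V_f(F')=0$ for $f=g$ and for all $f$ lower than $g$. Since $[\CC_{t\geq h}]\simeq[P_g]$, at most $|\Phi|$ such steps show that $[F]$ is in the essential image.
\hfill\qed

\subsection{Proof of Theorem \ref{thm;disc}}\label{sub;split}

Call a complex in $\cP_\theta$ \emph{minimal} if all components $P_f\lrarr P_f$ of its differential vanish. Every complex is homotopy equivalent to a minimal one, and a homotopy equivalence between minimal complexes is an isomorphism. By Propositions \ref{prop;tube} and \ref{prop;generate}, in each direction $\theta$ the object $[F]$ is represented by a minimal complex $P_\theta^\bullet$, unique up to isomorphism. For $\theta'$ near $\theta$, the complex $P^\bullet_\theta$ is also a minimal complex in $\cP_{\theta'}$. It is therefore isomorphic there to $P^\bullet_{\theta'}$.

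It follows that the set of $\theta$ for which $P_\theta^\bullet$ has a non-zero differential is open and closed. Suppose that it is the whole circle. Consider the germ at $r=0$ of
\[
\beta_\theta(r):=\min\Re(g-f)(re^{i\theta}),
\]
where the minimum is taken over the non-zero components $P_f\lrarr P_g$ of the differential of $P_\theta^\bullet$.

This germ depends only on the isomorphism class of $P^\bullet_\theta$. Indeed, each non-zero component $P_{f_1}\lrarr P_{g_1}$ of a conjugate differential satisfies $f_1\preceq_\theta f\prec_\theta g\preceq_\theta g_1$ for some non-zero component $P_f\lrarr P_g$ of the original one. So conjugation cannot decrease the minimum, and by symmetry it cannot increase it. Hence $\beta_{\theta'}$ can be computed from $P_\theta^\bullet$ for all $\theta'$ near $\theta$.

The leading term $cz^{-\nu}$ of each $g-f$ in the minimum satisfies $\Re(ce^{-i\nu\theta})>0$. Therefore
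\[
\beta_\theta(r)\sim b(\theta)\,r^{-\nu},
\]
where $\nu>0$ is locally constant, and $b$ is locally the minimum of finitely many positive functions $\Re(ce^{-i\nu\theta})$. Each of these functions has negative second derivative. Thus $b$ is continuous and locally strictly concave on the circle. It cannot attain a minimum, which is a contradiction.

So all the differentials vanish, and on a sector around each direction $[F]$ is a sum of shifts of objects $[P_f]$. By (H2), the cohomology objects of $\pi^{-1}\CC_{\Delta\setminus\{0\}}\otimes[F]$ for the standard $t$-structure are holonomic near $0$. The restriction of $[F]$ to the origin is a finite dimensional complex of vector spaces. By (H1), $[F]$ is holonomic near $0$.
\hfill\qed

\part{Holonomic $\cD$-modules and microsupports}

\section{Models of finite area}\label{sec;construction}

We construct models for good meromorphic flat bundles, and then we prove Theorem \ref{thm;main}.

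\subsection{Good meromorphic flat bundles}

\begin{prop}\label{prop;good}
Let $\cV$ be a good meromorphic flat bundle on $(Y,D)$, and let $B\subset Y$ be compact. Then $\Sol^{\Ecat}(\cV)$ has a model of finite area on a neighbourhood of $B$.
\end{prop}

We use the notation of (H4). Our models are quotients of $\pi^{-1}L$ on $(Y\setminus D)\times\RR$, extended by zero over $D$.

For $q\in\varpi^{-1}(y)$ and $a,a'\in\cI_y$, write $a<_qa'$ if $\Re(a'-a)\to+\infty$ at $q$. The function $a'-a$ has the form $z^{-m}u$ when $a\neq a'$. So if $\Re(a-a')$ is bounded above near $q$, then $a=a'$ or $a<_qa'$. By the remark after Lemma \ref{lem;hom}, we also have the following.
\begin{itemize}
\item[$(*)$] Given two splittings $L=\bigoplus L_a=\bigoplus L'_b$ near $q$, the component $L_a\lrarr L'_b$ of the identity vanishes unless $\Re(a-b)$ is bounded above near $q$.
\end{itemize}

\subsubsection{Local models}\label{subsub;local}

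A splitting near $q\in\varpi^{-1}(y)$ defines a subsheaf of $\pi^{-1}L$ with stalks
\[
\cN^y_{(z,t)}:=\bigoplus_{a\in\cI_y,\ \Re a(z)>t}L_a .
\]
By $(*)$, any two splittings indexed by $\cI_y$ give the same subsheaf near $q$. Since $\varpi^{-1}(y)$ is compact, $\cN^y$ is well defined over $U_y\setminus D$, for some neighbourhood $U_y$ of $y$. Put $F^y:=\pi^{-1}L/\cN^y$.

We shall use the following observation twice. Consider two objects in the heart of the standard $t$-structure which, locally on $\widetilde Y$, are sums of objects $[\CC_{t\geq\Re a}]$. The morphisms between them form a sheaf on $\widetilde Y$, and a morphism is determined by the underlying map of local systems. So local isomorphisms which extend the identity of $L$ always glue. In particular, $F^y$ is a model of $\Sol^{\Ecat}(\cV)$ on $U_y$.

\subsubsection{Patching}

Choose finitely many points $y_i$ and coordinate balls $U_i'\Subset U_i''\Subset U_{y_i}$ such that the $U_i'$ cover $B$. Write $\cN^i:=\cN^{y_i}$. By $(*)$ and compactness, there is $A>0$ such that
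\[
\cN^i_{(z,t+A)}\subset\cN^j_{(z,t)}\qquad\bigl(z\in(U_i''\cap U_j'')\setminus D\bigr).
\]
Choose Lipschitz subanalytic functions $\chi_i:U_i''\lrarr[0,A]$, equal to $0$ on $U_i'$ and to $A$ near the boundary of $U_i''$. Over $\bigcup U_i'$, define
\[
\cN_{(z,t)}:=\sum_{i\,:\,z\in U_i''}\cN^i_{(z,\,t+\chi_i(z))},
\qquad F:=\pi^{-1}L/\cN .
\]
On $U_j'$, the terms with $\chi_i(z)=A$ are contained in the $j$-th term. So $\cN$ is locally a finite sum of subsheaves, and $F$ is an enhanced sheaf. Moreover,
\[
\cN^j_{(z,t)}\subset\cN_{(z,t)}\subset\cN^j_{(z,t-A)}\qquad(z\in U_j'\setminus D).
\]
By (E2), the identity of $L$ extends to $[F^{y_j}]\simeq[F]$ on $U_j'$. By the observation above, $F$ is a model of $\Sol^{\Ecat}(\cV)$.

\subsubsection{Local structure of $F$}

Fix $y\in\bigcup U_i'$. The sheaf $F$ is a direct summand of the direct image of its inverse image under a ramified covering. By Proposition \ref{prop;functor}\,(1), in order to bound the area near $y$ we may pass to such a covering. So we may assume that all functions in $\cI_y$, and in those $\cI_{y_i}$ with $y\in U_i''$, are unramified near $y$.

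\begin{lem}\label{lem;structure}
Near each $q\in\varpi^{-1}(y)$, the sheaf $F$ is an iterated extension of sheaves $\CC_{t\geq\Re a+u}$, where $a\in\cI_y$ and $u$ is a Lipschitz subanalytic function near $y$ in $Y$.
\end{lem}
\pf Fix a splitting $L=\bigoplus_{a\in\cI_y}L_a$ at $q$. Near $q$, the stalk $\cN^i_{(z,t)}$ is spanned by those members $e$ of a flat basis for which $\Re b_e(z)>t$, where $b_e\in\cI_{y_i}$. There is a unique $a_e\in\cI_y$ such that $b_e-a_e$ is holomorphic at $y$. Applying $(*)$ in both directions, we see that $\bigoplus_{a'\geq_qa}L_{a'}$ is spanned by the $e$ with $a_e\geq_qa$. The same holds with strict inequalities.

If $a_{e'}>_qa_e$, then $\Re b_{e'}>\Re b_e$ near $q$. Consequently, replacing each $e$ by its component in $L_{a_e}$ does not change $\cN^i$ near $q$. It follows that $\cN=\bigoplus_a\cN_a$ near $q$, where
\[
(\cN_a)_{(z,t)}={\rm span}\{e_\alpha\mid t<\Re a(z)+u_\alpha(z)\}\subset L_a .
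\]
Here the $e_\alpha$ are finitely many flat sections which span $L_a$, and $u_\alpha=\Re(b_{e_\alpha}-a)-\chi_i$ for the corresponding $i$.

Filter $\pi^{-1}L_a/\cN_a$ by a full flag $L^{(k)}$ of $L_a$. The $k$-th graded piece is $\CC_{t\geq\Re a+u}$ with $u=\max_E\min_{\alpha\in E}u_\alpha$. Here $E$ runs through the sets of indices whose span meets $L^{(k)}\setminus L^{(k-1)}$. This function $u$ is Lipschitz.
\hfill\qed

\subsubsection{Estimate of the area}

By Lemma \ref{lem;structure} and the compactness of $\varpi^{-1}(y)$, there is $C>0$ with the following property. Each $(z,t,\xi)\in\Lhat(F)$ with $z\notin D$ near $y$ satisfies, for some $a\in\cI_y$,
\begin{equation}\label{eq;off}
|t-\Re a(z)|\leq C,\qquad|\xi-da(z)|\leq C .
\end{equation}

\begin{lem}\label{lem;boundary}
Let $(z,\xi)\in\Lambda(F)$ with $z$ near $y$, and put $E:=\{k\leq l\mid z_k=0\}$. Then there is $a\in\cI_y$, holomorphic at $z$, such that $|\xi_j-\partial_ja(z)|\leq C$ for all $j\notin E$.
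\end{lem}
\pf Use polar coordinates $z_k=r_ke^{i\theta_k}$ $(k\leq l)$, with $r_k$ ranging over $\RR$. Then $F$ is the proper direct image of the extension by zero of its restriction to $\Omega=\{r_1,\dots,r_l>0\}$. We apply the estimates for proper direct images and for extension by zero \cite[Proposition 5.4.4, Theorem 6.3.1]{KS}. The conormal cone of $\Omega$ at a point near the fibre over $z$ involves only the $dr_k$ with $k\in E$. So we obtain a sequence $(z^{(\nu)},t^{(\nu)},\xi^{(\nu)})\in\Lhat(F)$ with $z^{(\nu)}\notin D$ and $z^{(\nu)}\to z$, such that
\begin{itemize}
\item $t^{(\nu)}$ converges, and $\xi^{(\nu)}_j\to\xi_j$ for $j\notin E$;
\item the $d\theta_k$-components $\Im(z_k^{(\nu)}\xi_k^{(\nu)})$ are bounded for $k\in E$.
\end{itemize}
Passing to a subsequence, we may assume that (\ref{eq;off}) holds with a single $a$.

Suppose that $a=z^{-m}u$ with $m_k>0$ for some $k\in E$. Along the sequence, $|a|\to\infty$ while $\Re a$ is bounded. Since $z_k\partial_ka=(-m_k+o(1))a$, we get
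\[
\Im(z_k^{(\nu)}\xi_k^{(\nu)})=-m_k\Im a+o(|a|),
\]
which is unbounded. This is a contradiction. Hence $a$ is holomorphic at $z$, and the claim follows from (\ref{eq;off}) in the limit.
\hfill\qed

\medskip
By Lemma \ref{lem;boundary}, near $y$ the set $\Lambda(F)$ is covered by finitely many definable sets, indexed by the pairs $(E,a)$. On each of them,
\[
\omega=\sum_{j\notin E}d(\xi_j-\partial_ja)\wedge dz_j ,
\]
and the functions $\xi_j-\partial_ja$ and $z_j$ are bounded. By (S1), the area of every family of surfaces is bounded. This proves Proposition \ref{prop;good}.
\hfill\qed

\subsection{Proof of Theorem \ref{thm;main}}\label{sub;proof}

(a)$\Rightarrow$(b). By (E2), a morphism lifts to models over a neighbourhood of any compact set, after a translation $T_a$. So the objects satisfying (b) form a triangulated subcategory. By Proposition \ref{prop;functor}\,(1), condition (b) is also preserved by proper direct images.

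Let $K=\Sol^{\Ecat}(\mathcal M)$. We use induction on the dimension of the support $Z$ of $\mathcal M$, and we shrink $X$ around the given compact set when necessary. Choose a closed analytic subset $Z'\subset Z$ of smaller dimension such that $Z\setminus Z'$ is smooth, and such that the characteristic variety of $\mathcal M$ over $X\setminus Z'$ is the conormal bundle of $Z\setminus Z'$. Choose a proper map $\varphi:Y\lrarr X$ from a manifold such that $D=\varphi^{-1}(Z')$ is a normal crossing divisor and $Y\setminus D\simeq Z\setminus Z'$.

The cohomology modules of $({\sf D}\varphi^*\mathcal M)(*D)$ are meromorphic flat connections. By (H3), we may assume that they are good. By Proposition \ref{prop;good}, the object
\[
K_Y:=\pi^{-1}\CC_{Y\setminus D}\otimes\Ecat\varphi^{-1}K
\simeq\Sol^{\Ecat}\bigl(({\sf D}\varphi^*\mathcal M)(*D)\bigr)
\]
satisfies (b). There is a distinguished triangle
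\[
\Ecat\varphi_*K_Y\lrarr K\lrarr\pi^{-1}\CC_{Z'}\otimes K\lrarr\Ecat\varphi_*K_Y[1].
\]
By (H1), its third term is holonomic, and it is supported in $Z'$. The induction hypothesis applies to it, so $K$ satisfies (b).

(b)$\Rightarrow$(c) is clear.

(c)$\Rightarrow$(d). Let $F$ be a model of finite area near $\varphi(0)$. By Proposition \ref{prop;functor}\,(2), $\varphi^{-1}F$ is a model of $\Ecat\varphi^{-1}K$ of finite area. Over a small disc, $\Lambda(\varphi^{-1}F)$ is a finite union of cells of dimension at most $2$. Hence the integral in (\ref{eq;slow}) is bounded.

(d)$\Rightarrow$(a). Let $\varphi:\Delta\lrarr X$ be holomorphic. Apply (d) and Theorem \ref{thm;disc} to the compositions of $\varphi$ with the automorphisms of $\Delta$. We find that $\Ecat\varphi^{-1}K$ is holonomic near every point, and so it is holonomic by (H1). By Theorem \ref{thm;curve}, $K$ is holonomic.
\hfill\qed

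\section{Complex Lagrangian models}

We prove Theorem \ref{thm;strict}. Claim (1) is a special case of Theorem \ref{thm;main}.

On a curve, the local model $F^y$ of \S\ref{subsub;local} is complex Lagrangian. Indeed, $\Lambda(F^y)$ is contained in the union of the graphs of $da$ $(a\in\cI_y)$ and the fibre $T_y^*Y$. Using $F^y$ in place of Proposition \ref{prop;good} in the induction of \S\ref{sub;proof}, we obtain claim (2).

For claim (3), we need an invariant which applies to arbitrary models, including those with bars of finite length.

\subsection{The sum of the exponents}

Let $\chi$ denote the Euler characteristic. For an enhanced sheaf $F$, put
\[
\Psi_F(x):=\sum_{t\in\RR}t\,\bigl(\chi(F_{(x,t)})-\chi(F_{(x,t-0)})\bigr).
\]
This is a subanalytic function, and it equals $h$ for $F=\CC_{t\geq h}$. It is additive in distinguished triangles and commutes with inverse images.

If $[F]\simeq[F']$, then $\Psi_F-\Psi_{F'}$ is locally bounded. To see this, represent the isomorphism locally by a morphism $F\lrarr T_aF'$. The bars of its cone are bounded in number and, by (E2), in length.

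\begin{lem}\label{lem;harmonic}
If $G$ is a complex Lagrangian enhanced sheaf on a disc, then $\Psi_G$ agrees almost everywhere with a function which is harmonic outside a discrete set.
\end{lem}
\pf It suffices to treat a small punctured neighbourhood of each point, say $0$. Take the cells $Z$ and the Puiseux series $g$ of \S\ref{sub;tube}. A cell of dimension one is the chosen section. A cell of dimension two projects by an immersion to a surface on which $\omega=0$, that is, to a complex curve. The holomorphic function $\xi-g(z)$ on this connected curve vanishes along an arc, and hence identically. In both cases $\xi=g(z)$ on $Z$.

Distinct branches of the series $g$ take distinct values for small $z\neq0$. By (\ref{eq;leg}), near such a point $\Lhat(G)$ is therefore contained in the union of the $1$-jet graphs of finitely many harmonic functions $\psi_j$, and these graphs are disjoint. By \cite[Proposition 6.6.1]{KS}, along the $j$-th graph $G$ is microlocally isomorphic to $V_j\otimes\CC_{t\geq\psi_j}$, for a fixed graded vector space $V_j$. Hence $\Psi_G=\sum\chi(V_j)\psi_j$ wherever the values of the $\psi_j$ are distinct.
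\hfill\qed

\subsection{Proof of Theorem \ref{thm;strict}\,(3)}

It is enough to treat $n=3$. For $n>3$, we take the direct image by a linear embedding and use Proposition \ref{prop;functor}\,(2).

Let $Q\subset\mathbb P^2$ be a smooth quartic curve, and let $Y$ be the total space of its tangent bundle $TQ\simeq\mathcal O_Q(-1)$. The natural map $\varphi:Y\lrarr\CC^3$ is proper. It contracts the zero section $Q$ to $0$, and it is an embedding on $Y\setminus Q$.

Choose $p\in Q$ and a coordinate $w$ centred at $p$. Let $v=dw$ be the corresponding fibre coordinate, and let $D$ be the fibre of $Y$ over $p$. Choose a continuous subanalytic function $\beta$ on $Q$ which equals $1$ near $p$ and is supported in the coordinate disc. Put
\[
\psi:=\beta\cdot\Re(v/w)\quad\text{on }Y\setminus D,
\qquad F_Y:=\CC_{t\geq\psi},
\]
where $F_Y$ is extended by zero over $D$. Near $D$, the object $[F_Y]$ is the exponential object of $v/w$. Near any other point it is constant. So $[F_Y]$ is holonomic, and so is $K:=\Ecat\varphi_*[F_Y]$.

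Suppose that $K$ has a complex Lagrangian model $F$ near $0$. Put $G:=\varphi^{-1}F$, which is defined on a neighbourhood of $Q$. Since $R\varphi_*F_Y$ is another model of $K$, the function $\Psi_F-\Psi_{R\varphi_*F_Y}$ is bounded near $0$. Hence $\Psi_G-\psi$ is bounded on a neighbourhood of $Q$ with $Q\cup D$ removed.

By Proposition \ref{prop;functor}\,(2), the restriction of $G$ to any complex line in a coordinate chart is complex Lagrangian. Consider the locally essentially bounded function given by $\Psi_G-\Re(v/w)$ in a chart meeting $D$, and by $\Psi_G$ in a chart disjoint from $D$. Bounded harmonic functions have no isolated singularities. So by Lemma \ref{lem;harmonic}, on every line not contained in $Q\cup D$, this function agrees almost everywhere with a harmonic function. By Fubini's theorem, its Levi form vanishes as a distribution.

After a change on a null set, $\Psi_G$ is therefore pluriharmonic on a neighbourhood of $Q$ minus $D$, and $\Psi_G-\Re(v/w)$ extends across $D$ as a pluriharmonic function. Take the holomorphic derivative of $2\Psi_G$ in the fibre direction along the zero section. It is a holomorphic section of $T^*Q$ on $Q\setminus\{p\}$, and near $p$ it equals $dw/w$ plus a holomorphic form. This contradicts the residue theorem.
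\hfill\qed

\end{document}
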